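\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathsf{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\surj}{surj}

\title{Polyregular equivalence on unordered trees of bounded height,\\ by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boja\'nczyk and Klin proved that equivalence is decidable for injective first-order interpretations between multiset types, that is, between unordered trees of bounded height. We give a short and self-contained proof of their theorem.

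We assign to each output node a bounded set of input nodes, called its origin. A first-order sentence about the input can say that two outputs are isomorphic in a way that preserves origins. Equivalent interpretations always admit such an isomorphism, as we show by counting fixed points of automorphisms modulo primes. Equivalence is therefore the validity of a single first-order sentence. We also recover the application to graphs of bounded tree-depth.
\end{abstract}

\section{Introduction}

The subject of this paper is testing whether two programs that transform nested multisets compute the same function. The programs are the polyregular functions on multiset types, introduced by Boja\'nczyk and Klin~\cite{BK} as a counterpart of the polyregular functions on strings~\cite{survey}. Writing $\M\Sigma$ for the finite multisets over $\Sigma$, typical examples are
\[
\underbrace{\M\M\Sigma\to\M\Sigma}_{\text{union}}
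\qquad\qquad
\underbrace{\M\Sigma\times\M\Gamma\to\M(\Sigma\times\Gamma)}_{\text{all pairs}}.
\]
A nested multiset is an unordered tree of bounded height, and a polyregular function is a first-order interpretation, whose output nodes are tuples of input nodes. Two such functions are \emph{equivalent} if they produce isomorphic outputs on all inputs. The main theorem of Boja\'nczyk and Klin~\cite[Theorem 6.1]{BK} says that equivalence is decidable.

Their proof eliminates quantifiers by changing the input type, and converts the resulting interpretations into normal forms called patterns. It then evaluates patterns on trees weighted by polynomials, and reconstructs a pattern from the polynomials in its output. We give a proof that needs no quantifier elimination, no normal forms and no polynomials. It is organised as follows.
\begin{enumerate}
\item Sections~\ref{sec:types} and~\ref{sec:logic} contain the definitions, and the standard fact that a formula can count siblings only up to a threshold.
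\item Section~\ref{sec:trees} contains the new argument, which has two steps. We define the \emph{origin} of an output node so that boundedly many output nodes share an origin. Because of this bound, origin-preserving isomorphism of outputs is a first-order property of the input. Next, we enlarge a given input $A$ to an input $A^*$ with many automorphisms of prime order. Counting their fixed points shows that if the outputs on $A^*$ are isomorphic, then the outputs on $A$ are isomorphic with origins preserved.
\item Section~\ref{sec:multisets} translates between trees and multiset types, which gives the theorem as stated in~\cite{BK}. Section~\ref{sec:depth}, which is not needed for that theorem, treats graphs of bounded tree-depth.
\end{enumerate}
Beyond basic logic, we use only the infinitude of primes and the Chinese remainder theorem. Like the original algorithm, ours is non-elementary.

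\paragraph*{Context.}
For strings, decidability of polyregular equivalence is an open problem, and a higher-order variant is undecidable~\cite{BFS}. For several kinds of transducers on trees of unbounded height, equivalence can be decided using Hilbert's basis theorem~\cite{SMK,BPS}. For the theorem considered here, we know of no earlier proof other than the original one.

Two ideas are taken from that proof. One is to enlarge an input by cloning its nodes, each with its own multiplicity. The other is that equivalence should force a much tighter correspondence between two interpretations, which in~\cite[Section 5]{BK} is an isomorphism of patterns. Similar ideas are used for conjunctive queries under multiset semantics~\cite{CV,Cohen}.

The idea that equivalence becomes easier when outputs remember where they came from is that of origin semantics, due to Boja\'nczyk~\cite{origin} and studied for trees in~\cite{FMRT}. Our origins differ from the usual ones in recording only input nodes that can be cloned. Counting fixed points modulo a prime is classical; Faben and Jerrum~\cite[Theorem 3.4]{FJ} use it to replace a graph by the fixed points of an automorphism. Our contribution is to combine these ideas, using one prime for each potential origin.

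\section{Multiset types}\label{sec:types}

All trees are finite, rooted and unordered, and their nodes carry labels from a finite set. The \emph{height} of a tree is the largest distance from the root to a node. Every node counts as its own ancestor. The \emph{subtree} of a node consists of all its descendants.

\begin{definition}[\cite{BK}]
\emph{Multiset types} are given by the grammar
\[
\Sigma ::= 1 \ \mid\ \Sigma\times\Sigma \ \mid\ \Sigma+\Sigma \ \mid\ \M\Sigma .
\]
The constructors denote a singleton, product, disjoint union and finite multisets.
\end{definition}

A value of type $\Sigma$ has a \emph{parse tree}, labelled by occurrences of subexpressions in $\Sigma$, with $\Sigma$ at the root. A node labelled $1$ is a leaf. A node labelled $\Sigma_1\times\Sigma_2$ has two children, labelled $\Sigma_1$ and $\Sigma_2$. A node labelled $\Sigma_1+\Sigma_2$ has one child, labelled $\Sigma_1$ or $\Sigma_2$. A node labelled $\M\Sigma_1$ has any number of children, all labelled $\Sigma_1$. These conditions are first-order, and they bound the height. For this reason we can work with trees until Section~\ref{sec:multisets}.

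\section{Logic}\label{sec:logic}

We view a tree as a structure whose elements are the nodes, with the parent relation, a predicate for the root, and a predicate for each label. All formulas are first-order.

\begin{definition}
An \emph{interpretation} $f$ has a finite set of \emph{components}, and each component $i$ has a \emph{dimension} $k_i\ge0$ and a formula $\varphi_i$ with $k_i$ free variables. On an input structure $A$, the elements of the output $f(A)$ are the pairs $(i,\bar a)$ with $A\models\varphi_i(\bar a)$. We call the entries of $\bar a$ the \emph{coordinates} of this element. For each output relation $R$ of arity $n$ and all components $i_1,\dots,i_n$, a further formula, evaluated in $A$ on $\bar a_1\cdots\bar a_n$, tells whether $R$ holds for $(i_1,\bar a_1),\dots,(i_n,\bar a_n)$.
\end{definition}

These are the injective first-order interpretations of~\cite{BK}. A quantifier over output elements can be simulated by a choice of component and quantifiers over its coordinates. Hence formulas about the output translate into formulas about the input, and interpretations are effectively closed under composition. An isomorphism of inputs, applied to coordinates, gives an isomorphism of outputs.

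\paragraph*{Counting up to a threshold.}
The rest of this section is standard, and we include the proofs for completeness. Fix a set of labels, a height bound $h$ and a threshold $q\ge1$. The \emph{colour} of a node is defined from the leaves upwards: it consists of the node's label and the multiset of its children's colours, with every multiplicity above $q$ lowered to $q$. By induction on $h$, there is a finite, computable number $C$ of colours, and each is defined by a formula.

Write $A\preceq B$ if the tree $A$ is obtained from the tree $B$ by deleting some proper subtrees, and every node of $A$ has the same colour in $A$ as in $B$. The \emph{weight} of a formula is its quantifier rank plus its number of free variables.

\begin{lemma}\label{lem:threshold}
If $A\preceq B$, then every tuple of nodes of $A$ satisfies the same formulas of weight at most $q$ in $A$ and in $B$.
\end{lemma}

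\begin{proof}
The \emph{span} of a tuple consists of the root and all ancestors of its entries. Call a $k$-tuple in $A$ and a $k$-tuple in $B$ \emph{similar} if some colour-preserving isomorphism of their spans maps one to the other. Similar tuples satisfy the same atomic formulas, and each tuple in $A$ is similar to itself in $B$. By the back-and-forth argument, it suffices to show that for $k<q$, if one of two similar $k$-tuples is extended by a node, then the other can be extended so that they remain similar.

Extend the isomorphism along the path from the span down to the new node. Each step goes from a node $x$, already paired with some $x'$, to an unpaired child $y$. The nodes $x$ and $x'$ have equally many paired children with the colour of $y$. This number $m$ is at most $k$, so $m<q$. Since $x$ has at least $m+1$ children of this colour, and $x'$ has the same colour as $x$, so does $x'$. Pair $y$ with an unused one.
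\end{proof}

\begin{corollary}\label{cor:validity}
Given a set of labels, a number $h$ and a sentence, one can decide if the sentence holds in all trees of height at most $h$.
\end{corollary}

\begin{proof}
Let $q$ be at least the weight of the sentence. In a tree $B$, whenever a node has more than $q$ children of one colour, keep only $q$ of them. The result $A$ satisfies $A\preceq B$. So it suffices to check the finitely many trees in which every node has at most $qC$ children.
\end{proof}

\section{Deciding equivalence on trees of bounded height}\label{sec:trees}

In this section we prove the theorem for trees.

\begin{theorem}\label{thm:trees}
There is an algorithm for the following problem.
\begin{description}
\item[Instance.] Numbers $h,\ell$, a sentence $\alpha$, and interpretations $f,g$ that map every tree of height at most $h$ satisfying $\alpha$ to a tree of height at most $\ell$.
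\item[Question.] Does $f(A)\cong g(A)$ hold for every such input tree $A$?
\end{description}
\end{theorem}

Fix an instance. Colours will refer to a threshold $q\ge1$ that is at least the weight of $\alpha$ and of every formula in $f$ and $g$.

\subsection{Origins}

\begin{definition}
A non-root node of an input tree $A$ is \emph{frequent} if its parent has at least $q$ children of its colour. The \emph{support} of a node $x$ of $A$, written $\supp(x)$, is the set of its frequent ancestors. The \emph{origin} of a node $u$ of $f(A)$ or $g(A)$ is the set
\[
\bigcup\,\{\supp(x) : x \text{ is a coordinate of an ancestor of } u\}.
\]
The trees $f(A)$ and $g(A)$ are \emph{origin-isomorphic} if some isomorphism between them maps every node to a node with the same origin.
\end{definition}

\begin{example}
Consider inputs of height one. Let $f$ and $g$ output just a root, unless the input has exactly three leaves. In that case $f$ copies these leaves, while $g$ creates three leaves from components of dimension zero. The two interpretations are equivalent, although they use different coordinates. Origins ignore this difference: here $q>3$, so the three leaves are not frequent.
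\end{example}

The theorem follows from two lemmas.

\begin{lemma}\label{lem:definable}
One can compute a sentence $\theta$ that holds in an input tree $A$ if and only if $f(A)$ and $g(A)$ are origin-isomorphic.
\end{lemma}

\begin{lemma}\label{lem:main}
For every input tree $A$ there is an input tree $A^*$ such that if $f(A^*)\cong g(A^*)$, then $f(A)$ and $g(A)$ are origin-isomorphic.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
If all input trees satisfy $\theta$, then $f$ and $g$ are equivalent. The converse holds by Lemma~\ref{lem:main}. The algorithm applies Corollary~\ref{cor:validity} to the sentence $\alpha\to\theta$.
\end{proof}

\subsection{Defining origin-isomorphism}

Isomorphism of trees is not first-order, because it compares unbounded numbers of children. With origins, the numbers to be compared are bounded.

\begin{proof}[Proof of Lemma~\ref{lem:definable}]
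We work in the disjoint union of $f(A)$ and $g(A)$. Suppose that $f$ and $g$ have $e$ components in total, of dimension at most $d$. An origin $S$ has at most $(\ell+1)dh$ elements. An input node $x$ with $\supp(x)\subseteq S$ is reached from the root, or from a node of $S$, by at most $h$ steps to a non-frequent child. Every node has fewer than $qC$ non-frequent children, so there are at most
\[
m=\bigl((\ell+1)dh+1\bigr)\,(qC)^h
\]
such nodes $x$. Hence at most $K=em^d$ output nodes have origin $S$.

Define equivalence relations on output nodes as follows.
\begin{itemize}
\item $u\approx_0v$ if $u$ and $v$ have the same label and the same origin.
\item $u\approx_{i+1}v$ if $u\approx_0v$ and, for every output node $w$, the nodes $u$ and $v$ have equally many children in the $\approx_i$-class of $w$.
\end{itemize}
Colours are definable, and so are the ancestor relations in the input and the outputs, since heights are bounded. Thus ``$x$ belongs to the origin of $u$'' is defined by a formula over $A$, and so is $\approx_0$. Every $\approx_i$-class has at most $K$ elements, so ``equally many'' is a disjunction over the values $0,\dots,K$. Therefore each $\approx_i$ is definable.

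By induction on $i$, if the subtrees of $u$ and $v$ have height at most $i$, then $u\approx_iv$ holds exactly when there is an origin-preserving isomorphism between them. The sentence $\theta$ says that the two roots are related by $\approx_\ell$.
\end{proof}

\subsection{An input with many automorphisms}

We now construct the tree $A^*$. It is used only in the correctness proof, and the algorithm never builds it.

\begin{lemma}\label{lem:clone}
For every input tree $A$ and number $N$ there is an input tree $A^*\succeq A$ with the following property. For every set $S$ of frequent nodes of $A$, there are a prime $p_S>N$ and an automorphism $\sigma_S$ of $A^*$ such that $\sigma_S^{p_S}$ is the identity, and the fixed points of $\sigma_S$ are exactly the nodes $x$ of $A$ with $\supp(x)\subseteq S$.
\end{lemma}

\begin{proof}
Choose distinct primes $p_S>N$, one for each $S$. By the Chinese remainder theorem, for each frequent node $y$ there is an integer $n_y\ge1$ such that for all $S$,
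\[
n_y\equiv
\begin{cases}
1 \pmod{p_S} & \text{if } y\in S,\\
0 \pmod{p_S} & \text{if } y\notin S.
\end{cases}
\]
For the other nodes put $n_y=1$. Going down from the root, replace the subtree of each node $y$ by $n_y$ copies. Formally, a node of $A^*$ is a pair $(x,c)$, where $x$ is a node of $A$ and $c$ assigns to each ancestor $y$ of $x$ a number $c(y)\in\{1,\dots,n_y\}$. Its label is that of $x$, and its parent is the parent of $x$ paired with the restriction of $c$. We identify $x$ with $(x,c)$ for $c$ constantly $1$.

Only frequent nodes are multiplied. So, by induction from the leaves, $(x,c)$ has the colour of $x$: a multiplicity below $q$ does not change, and any other can only grow. Thus $A\preceq A^*$. The tree $A^*$ has the same height as $A$, and it satisfies $\alpha$ by Lemma~\ref{lem:threshold}.

Given $S$, choose for each $y$ a permutation $\pi_y$ of $\{1,\dots,n_y\}$ as follows. If $y$ is frequent and outside $S$, split the whole set into cycles of length $p_S$. Otherwise, fix $1$ and split the rest into cycles of length $p_S$. Let
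\[
\sigma_S(x,c)=\bigl(x,\ y\mapsto\pi_y(c(y))\bigr).
\]
This is an automorphism whose $p_S$-th power is the identity. It fixes $(x,c)$ exactly when all frequent ancestors of $x$ are in $S$ and $c$ is constantly $1$.
\end{proof}

\subsection{Counting fixed points}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Apply Lemma~\ref{lem:clone} with $N=|f(A)|+|g(A)|$. By Lemma~\ref{lem:threshold}, $f(A)$ is the substructure of $f(A^*)$ induced by the nodes whose coordinates all lie in $A$. Both are trees, so they have the same root, and a node of $f(A)$ has the same ancestors in both. Origins below are always computed for the input $A$.

Applied to coordinates, $\sigma_S$ is an automorphism of $f(A^*)$. If it fixes a node, then it fixes the ancestors of that node, and so all of their coordinates. The description of the fixed points in Lemma~\ref{lem:clone} therefore gives
\begin{equation}\label{eq:fixed}
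\sigma_S \text{ fixes } w\in f(A^*)
\quad\Longleftrightarrow\quad
w\in f(A) \text{ and the origin of $w$ is contained in } S.
\end{equation}
The same statements hold for $g$.

Assume that $f(A^*)\cong g(A^*)$. The \emph{shape} of an output node is the isomorphism class of its subtree in the large output, $f(A^*)$ or $g(A^*)$. Say that nodes $u\in f(A)$ and $v\in g(A)$ \emph{match} if they have the same shape and the same origin. Matching nodes have the same label. The two roots match: their shapes agree by assumption, and their origins are empty by~\eqref{eq:fixed}, since $\sigma_\emptyset$ fixes them. We show that whenever $u$ and $v$ match, their children in $f(A)$ and $g(A)$ can be arranged into matching pairs. Doing so from the roots downwards yields the required isomorphism.

Let $u$ and $v$ match, and fix a shape $\tau$. For a set $S$ of frequent nodes, let $a(S)$ be the number of children of $u$ in $f(A)$ with shape $\tau$ and origin exactly $S$. Define $b(S)$ in the same way for $v$ in $g(A)$. We must prove that $a(S)=b(S)$ for all $S$. By induction on $|S|$, this follows from
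\begin{equation}\label{eq:sums}
\sum_{T\subseteq S}a(T)=\sum_{T\subseteq S}b(T)\qquad\text{for all } S.
\end{equation}

The origin of a child contains that of its parent. So if $S$ does not contain the common origin of $u$ and $v$, both sums are zero. Otherwise $\sigma_S$ fixes $u$ and $v$. Since $u$ and $v$ have the same shape, they have the same number $n$ of children of shape $\tau$ in the large outputs. The automorphism $\sigma_S$ permutes each of these two sets of children, with cycles of length $1$ or $p_S$. By~\eqref{eq:fixed}, the two sums count the cycles of length $1$. Hence
\[
\sum_{T\subseteq S}a(T)\ \equiv\ n\ \equiv\ \sum_{T\subseteq S}b(T)\pmod{p_S}.
\]
Both sums lie between $0$ and $N<p_S$, so they are equal. This proves~\eqref{eq:sums}.
\end{proof}

\section{Deciding equivalence on multiset types}\label{sec:multisets}

To obtain the theorem in its original form, it remains to change the representation. We recall the two ways in which functions are presented in~\cite{BK}.

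The first is by interpretations, with values viewed as structures. The value of type $1$ is a single element. A pair is the disjoint union of its two parts, with a unary relation marking the first. A value of a coproduct is a value of one summand, with a nullary relation telling which. A multiset is the disjoint union of its members, with a relation $\sim$ for lying in the same member, and with one extra element that is in no relation. The nullary relations of each member become unary relations on its elements.

The second is by \emph{derivations}. These are terms built by composition, pairing, co-pairing and mapping over a multiset. The basic functions are identities, projections, coprojections, distribution of $\times$ over $+$, the empty multiset, adding a member, union, extracting the member of a singleton (with an error value on other multisets), and \emph{choices}. The last one replaces each member of a multiset by the pair consisting of that member and the multiset of the remaining members.

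\begin{theorem}[{\cite[Theorem 6.1]{BK}}]\label{thm:main}
There is an algorithm for the following problem.
\begin{description}
\item[Instance.] Multiset types $\Sigma,\Gamma$ and functions $f,g:\Sigma\to\Gamma$, each presented by an interpretation or by a derivation.
\item[Question.] Does $f(A)\cong g(A)$ hold for every $A$ of type $\Sigma$?
\end{description}
\end{theorem}

We use one routine construction. Suppose that formulas with a parameter $z$, which ranges over a definable set, define structures $A_z$ inside the input. An interpretation can then be applied to all the $A_z$ \emph{in parallel}: add $z$ as a coordinate to every component, and relativise all formulas to $A_z$.

\begin{lemma}\label{lem:parse}
For every multiset type one can compute an interpretation that maps the structure of each value to its parse tree, and one that maps the parse tree to the structure.
\end{lemma}

\begin{proof}
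As observed in~\cite{BK}, each type has a formula that selects exactly one element in each of its structures. For $1$ it selects the only element, and for a multiset the only $x$ with $x\not\sim x$. For a product or a coproduct, use the formula for the first part or for the relevant summand.

We now use induction on the type, the case of $1$ being trivial. A value of any other type has immediate constituents: the two parts of a pair, the content of a coproduct, or the members of a multiset. In the structure, these are the two sides of the unary relation, the whole universe, or the $\sim$-classes, and each is named by its selected element. In the parse tree, each is named by a child of the root. In either direction, apply the interpretations from the induction hypothesis to the constituents in parallel, with the names as parameters.

To complete a parse tree, put the results under a new root. To complete the structure of a pair or a coproduct, read the new relation off the labels of the parameters. For a multiset, define $\sim$ as equality of parameters, evaluate each former nullary relation in the constituent named by the parameter, and add the extra element.
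\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:parse}, two values have isomorphic structures exactly when they have isomorphic parse trees. The parse trees of a type have bounded height and are defined by a sentence. By Theorem~\ref{thm:trees}, it is thus enough to present $f$ and $g$ as interpretations on parse trees. For a function given as an interpretation, compose it on both sides with the interpretations of Lemma~\ref{lem:parse}.

For a derivation, use induction. Each basic function other than \emph{choices} deletes a definable set of nodes, adds a bounded number of new ones, and changes labels and parents in a definable way. For \emph{choices}, make in parallel a copy of the tree for each child $z$ of the root. In this copy, detach the subtree of $z$, and put the two pieces under a new product node, represented by $z$. Then put all the product nodes under a new root. As for the combinators, pairing puts two outputs under a new root, and co-pairing branches on the label of the root's child. Mapping is parallel application to the subtrees of the root's children, and composition is composition of interpretations.
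\end{proof}

\section{Application to graphs of bounded tree-depth}\label{sec:depth}

We finish by deriving the result of~\cite[Section 7]{BK} from Theorem~\ref{thm:trees}. A graph has \emph{tree-depth} at most $k$ if its vertices can be arranged as the non-root nodes of a tree of height at most $k$, so that every edge joins a node to one of its ancestors.

\begin{theorem}\label{thm:depth}
Given $k,\ell$ and two interpretations from graphs of tree-depth at most $k$ to graphs of tree-depth at most $\ell$, one can decide if they are equivalent.
\end{theorem}

For a graph $G$, let $T(G)$ be the tree of all tuples of at most $\ell$ vertices, ordered by prefix. The label of a tuple records which pairs of its entries are adjacent. The map $T$ is an interpretation.

\begin{lemma}\label{lem:tuples}
If $G$ and $H$ have tree-depth at most $\ell$ and $T(G)\cong T(H)$, then $G\cong H$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
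Represent an input graph by a tree that witnesses its tree-depth, with each vertex labelled by the set of depths of its adjacent ancestors. These trees are defined by a sentence, and an interpretation maps them onto the graphs of tree-depth at most $k$. Precede both given interpretations by this one, and follow them by $T$. By Lemma~\ref{lem:tuples} the answer is unchanged, and Theorem~\ref{thm:trees} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tuples}]
We count homomorphisms, following Lov\'asz~\cite{Lovasz} and Grohe~\cite{Grohe}. Let $F$ be a graph of tree-depth at most $\ell$, arranged in a tree. For a node $x$ at depth $i$ of that tree and $\bar v\in G^i$, put $N(x,\bar v)=0$ if mapping the non-root ancestors of $x$ in order to $\bar v$ sends some edge to a non-edge. Otherwise put
\[
N(x,\bar v)=\prod_{y\text{ child of }x}\ \sum_{w\in G}N(y,\bar vw).
\]
By induction from the leaves, $N(x,\bar v)$ is determined by $x$ and the isomorphism class of the subtree of $\bar v$ in $T(G)$. At the root it is the number $\hom(F,G)$ of homomorphisms. Hence $\hom(F,G)=\hom(F,H)$ for all $F$ of tree-depth at most $\ell$.

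Let $\sub(J,G)$ count the subgraphs of $G$ isomorphic to $J$, and let $\surj(F,J)$ count the homomorphisms that are onto on vertices and edges. Grouping homomorphisms by their images gives
\[
\hom(F,G)=\sum_J\surj(F,J)\sub(J,G),
\]
where $J$ ranges over graphs up to isomorphism. If $G\not\cong H$, then $\sub(F,G)\ne\sub(F,H)$ for some $F$, for instance for one of $G$ and $H$. Choose such an $F$ with the fewest vertices plus edges. It is a subgraph of $G$ or of $H$, so it has tree-depth at most $\ell$. The sums for $G$ and $H$ differ exactly in the term $J=F$. Thus $\hom(F,G)\ne\hom(F,H)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS}
A.~Boiret, R.~Pi\'orkowski and J.~Schmude.
Reducing transducer equivalence to register automata problems solved by ``Hilbert method''.
In \emph{FSTTCS}, 2018.

\bibitem{origin}
M.~Boja\'nczyk.
Transducers with origin information.
In \emph{ICALP}, 2014. arXiv:1309.6124.

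\bibitem{survey}
M.~Boja\'nczyk.
Transducers of polynomial growth.
In \emph{LICS}, 2022.

\bibitem{BFS}
M.~Boja\'nczyk, G.~Fabia\'nski and R.~Stefa\'nski.
Polyregular equivalence is undecidable in higher-order types.
arXiv:2604.11935, 2026.

\bibitem{BK}
M.~Boja\'nczyk and B.~Klin.
Polyregular functions on unordered trees of bounded height.
\emph{Proc. ACM Program. Lang.} 8 (POPL), 2024. arXiv:2311.04180.

\bibitem{CV}
S.~Chaudhuri and M.~Y.~Vardi.
Optimization of real conjunctive queries.
In \emph{PODS}, 1993.

\bibitem{Cohen}
S.~Cohen.
Few rows tell them apart: equivalence of queries mixing set and bag semantics.
arXiv:2609.09978, 2026.

\bibitem{FJ}
J.~Faben and M.~Jerrum.
The complexity of parity graph homomorphism: an initial investigation.
\emph{Theory of Computing} 11, 2015. arXiv:1309.4033.

\bibitem{FMRT}
E.~Filiot, S.~Maneth, P.-A.~Reynier and J.-M.~Talbot.
Decision problems of tree transducers with origin.
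\emph{Information and Computation} 261, 2018.

\bibitem{Grohe}
M.~Grohe.
Counting bounded tree depth homomorphisms.
In \emph{LICS}, 2020. arXiv:2003.08164.

\bibitem{Lovasz}
L.~Lov\'asz.
Operations with structures.
\emph{Acta Math. Acad. Sci. Hungar.} 18, 1967.

\bibitem{SMK}
H.~Seidl, S.~Maneth and G.~Kemper.
Equivalence of deterministic top-down tree-to-string transducers is decidable.
\emph{J. ACM} 65(4), 2018. arXiv:1503.09163.

\end{thebibliography}

\end{document}
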